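\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global stability and singularities in cotangent bundle]{Global stability and singularities of the generalized Lagrangian mean curvature flow in cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study which graphs in the cotangent bundle of a closed Riemannian manifold converge to a given special Lagrangian graph under the generalized Lagrangian mean curvature flow. Jin-Liu proved convergence when the initial potential has sufficiently small Hessian. We remove this assumption for viscosity solutions: from every continuous potential, the solution becomes smooth after a time proportional to the initial oscillation and converges exponentially. The flow is smooth for all time if the potential has small oscillation and its Hessian has norm at most $1$. The constant $1$ is the best one valid in all dimensions. In every dimension $n\geqslant2$, there are $C^1$-small potentials on the round sphere whose graphs develop a singularity in finite time.
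\end{abstract}

\maketitle

\section{Introduction}

Special Lagrangian submanifolds are stationary under the Lagrangian mean curvature flow, and a basic question is which Lagrangians flow to them. The cotangent bundle of a Riemannian manifold is in general only almost K\"ahler, so the ordinary mean curvature flow need not preserve the Lagrangian condition there. Smoczyk-Wang \cite{SW11} introduced a generalized flow
\begin{equation}\label{gmcf}
\frac{\partial F}{\partial t}=\widehat H
\end{equation}
which does preserve it. Smoczyk-Tsui-Wang \cite{STW} studied this flow in cotangent bundles, and proved that the zero section is stable when the base has positive sectional curvature.

Throughout, $(X,g)$ is a closed connected Riemannian manifold of dimension $n$ with covariant derivative $D$. For a symmetric $2$-tensor $A$ with eigenvalues $\lambda_i$, we put
\[
\|A\|=\max_i|\lambda_i|,\qquad \Theta(A)=\sum_i\arctan\lambda_i .
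\]
The graph $\Sigma_\chi\subset T^*X$ of a closed $1$-form $\chi$ has Lagrangian angle $\theta(\chi)=\Theta(D\chi)$. We fix a closed $1$-form $\hat\chi$ whose graph is special Lagrangian, that is, $\theta(\hat\chi)=\hat\theta$ is constant. As long as the flow starting from the graph of $\chi_0=\hat\chi+du_0$ is graphical, it is given by $\chi_t=\hat\chi+du$, where
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\Theta(D\hat\chi+D^2u)-\hat\theta,\qquad u(\cdot,0)=u_0 .
\end{equation}
Jin-Liu removed the curvature assumption of \cite{STW} and allowed $\hat\chi\neq0$.

\begin{thm}[Jin-Liu \cite{JL}]\label{thmJL}
There is $\delta_0=\delta_0(X,g,\hat\chi)>0$ such that, if $|D^2u_0|^2_g\leqslant\delta_0$, then \eqref{flow} has a smooth solution for all time and $\chi_t\to\hat\chi$ exponentially in $C^\infty$.
\end{thm}

Lee-Tsai \cite{LT} proved a stability theorem of the same strength in K\"ahler-Einstein manifolds of non-positive curvature. Large Hessians have been treated when the base is flat. Long-time existence is known there for convex potentials \cite{SW02}, for $\|D^2u_0\|\leqslant1-\eps$ \cite{CCH}, for $\|D^2u_0\|\leqslant1+\eps(n)$ \cite{CCY}, for two-convex potentials \cite{TTW}, and under the almost isoclinic condition $1+\lambda_i\lambda_j>0$ of Lee-Wang \cite{LW}. Uniqueness of viscosity solutions on $\R^n$ is due to Chen-Pang \cite{CP}. In the opposite direction, Neves \cite{N07,N13} constructed finite-time singularities of Lagrangian mean curvature flow with zero Maslov class; see also Stolarski-Su \cite{SS}.

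One would like to know whether \emph{every} graph in the class of $\hat\chi$ flows to $\Sigma_{\hat\chi}$. In this paper, we show that this is true for viscosity solutions and false for smooth flows, and we find sharp conditions for smoothness. Our first result has no smallness assumption.

\begin{thm}\label{thmA}
There are positive constants $C_0,\gamma,C_1,C_2,\dots$, depending only on $(X,g,\hat\chi)$, with the following property. For every $u_0\in C^0(X)$, equation \eqref{flow} has a unique continuous viscosity solution $u$ on $X\times[0,\infty)$. It is smooth for
\[
t>T_0:=C_0\osc u_0 ,
\]
and there is a constant $c$ such that, for all $k\geqslant1$ and $t\geqslant T_0+1$,
\[
\|u(\cdot,t)-c\|_{C^k(X)}\leqslant C_ke^{-\gamma(t-T_0)} .
\]
\end{thm}

In particular, a smooth solution which survives beyond time $T_0$ exists forever. The next theorem gives conditions under which this happens.

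\begin{thm}\label{thmB}
For every $\Lambda>0$ there is $\delta=\delta(X,g,\hat\chi,\Lambda)>0$ with the following property. Let $u_0\in C^\infty(X)$ satisfy $\osc u_0\leqslant\delta$ and one of the conditions
\begin{itemize}
\item[(a)] $\|D^2u_0\|\leqslant1$ on $X$;
\item[(b)] $\|D\chi_0\|\leqslant\Lambda$ on $X$, and the eigenvalues of $D\chi_0$ satisfy $1+\lambda_i\lambda_j\geqslant0$ for all $i,j$.
\end{itemize}
Then the flow starting from $\Sigma_{\chi_0}$ is smooth and graphical for all time, and it converges exponentially to $\Sigma_{\hat\chi}$ in $C^\infty$.
\end{thm}

Since $\osc u_0\leqslant\frac12\operatorname{diam}(X)^2\max\|D^2u_0\|$, case (a) contains Theorem \ref{thmJL}. Only the $C^0$-size of $u_0$ has to be small, and the bound on its Hessian is independent of $X$, $g$ and $\hat\chi$. This bound is optimal, already in the setting of \cite{STW}.

\begin{thm}\label{thmC}
Let $X$ be the round sphere $S^n$ and $\hat\chi=0$. Assume that either
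\begin{itemize}
\item[(i)] $n\geqslant2$ is arbitrary and $\Lambda$ is sufficiently large depending on $n$, or
\item[(ii)] $\Lambda>1$ is arbitrary and $n$ is sufficiently large depending on $\Lambda$.
\end{itemize}
Then for every $\eps>0$ there is $u_0\in C^\infty(S^n)$ with $\|D^2u_0\|\leqslant\Lambda$ and $\|u_0\|_{C^1}\leqslant\eps$ such that the flow \eqref{gmcf} starting from the graph of $du_0$ does not exist on $[0,\eps]$, even as a smooth family of immersions.
\end{thm}

By (ii), neither (a) nor the inequality $\lambda_i\lambda_j\geqslant-1$ in (b) can be relaxed by an amount independent of $n$. The latter inequality says that the angles $\arctan\lambda_i$ differ by at most $\pi/2$. The next result shows that this angle is optimal on every manifold of dimension at least two, and that $T_0$ has the right order as $\osc u_0\to0$.

\begin{thm}\label{thmD}
Let $n\geqslant2$ and let $(X,g,\hat\chi)$ be arbitrary. There are $\Lambda,c>0$ and smooth functions $u_0$ of arbitrarily small $C^1$-norm, with $\|D^2u_0\|\leqslant\Lambda$, for which the maximal existence time $T$ of the smooth solution of \eqref{flow} satisfies
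\[
c\osc u_0\leqslant T<\infty .
\]
If $\hat\chi=0$ and $\eps>0$, one can also require $D^2u_0\geqslant-\eps g$, with $\Lambda$ and $c$ depending on $\eps$.
\end{thm}

\begin{rem}
The class $[\hat\chi]=0$ always contains a special Lagrangian graph. So does every class when $n\leqslant2$, because harmonic forms then have $\theta=0$. Proposition \ref{tori} shows that in general neither the existence of $\hat\chi$ nor the condition $\osc u_0\leqslant\delta$ can be dropped. We do not determine the best constant in (a) for a fixed $n$. Nor do we claim that the viscosity solution, while it is singular, describes a weak mean curvature flow of submanifolds.
\end{rem}

The key step in Theorem \ref{thmA} is to pass from small data to large data. Small data are handled by the small perturbation theorem of Savin \cite{Sav}, in the parabolic form of Y. Wang \cite{YW}. The flow does not increase the oscillation of the difference of two solutions. Comparing $u_0$ with a small multiple of itself, we find that its oscillation drops by a fixed amount in a fixed time.

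The difficulty in Theorem \ref{thmB} is that the curvature of $g$ prevents us from preserving (a) or (b) by the maximum principle. We show instead that they give a uniform existence time. For strict inequalities we use convex functions of the Gauss map, following M.-T. Wang \cite{MW} and Lee-Wang \cite{LW}. The limiting case follows by a blow-up argument, in the spirit of \cite{CCY}.

The examples in Theorem \ref{thmC} are rotationally symmetric neck pinches, as in \cite{N07,N13}. The point is to produce them from graphs with an almost optimal slope. We do so with an explicit family of hyperbolas and a winding number.

The paper is organized as follows. Section \ref{sec2} collects preliminaries, and section \ref{sec3} gives the evolution equations. In section \ref{sec4} we prove the uniform existence time. In section \ref{sec5} we prove convergence and deduce Theorems \ref{thmA} and \ref{thmB}. The examples are constructed in section \ref{sec6}.

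\section{Preliminaries}\label{sec2}

\subsection{The generalized mean curvature flow in cotangent bundle}
We use the following facts from \cite{SW11,STW}. The connection $D$ splits $T(T^*X)$ into horizontal and vertical parts. They are orthogonal, each carries the metric $g$, and $J$ maps the first to the second. On a Lagrangian immersion, $\widehat H=J\nabla\theta$, where $\theta$ is the Lagrangian angle with respect to the horizontal distribution. This vector differs from the mean curvature vector by a smooth function of the point and the tangent plane. Hence \eqref{gmcf} has a unique smooth solution for a short time. Graphical solutions are, up to reparametrization, the solutions of
\begin{equation}\label{chiflow}
\partial_t\chi=d\theta(\chi).
\end{equation}

We regard symmetric $2$-tensors as matrices in orthonormal frames, and write
\[
\hat A=D\hat\chi,\qquad \eta=I+A^2,\qquad B=A\eta^{-1}.
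\]
Then $\|B\|\leqslant\frac12$ and
\begin{equation}\label{dTheta}
\Theta'(A)[Z]=\tr(\eta^{-1}Z),\qquad \Theta''(A)[Y,Z]=-2\tr(\eta^{-1}YBZ).
\end{equation}
In particular, $\Theta$ is bounded, nondecreasing and globally Lipschitz.

\subsection{Viscosity solutions}
\begin{lem}\label{visc}
For every $u_0\in C^0(X)$, equation \eqref{flow} has a unique continuous viscosity solution $u(\cdot,t)=P_tu_0$ on $X\times[0,\infty)$. It agrees with the smooth solution as long as the latter exists. Moreover $\min u_0\leqslant P_tu_0\leqslant\max u_0$, and
\begin{equation}\label{contr}
\osc(P_tu_0-P_tw_0)\leqslant\osc(u_0-w_0).
\end{equation}
\end{lem}

\begin{proof}
In a chart, with $E=(g_{ij})^{-1/2}$, the right hand side of \eqref{flow} is
\begin{equation}\label{chart}
G(x,p,M)=\Theta\Big(E(x)\big(M-\Gamma^k(x)p_k+\hat A_{ij}(x)\big)E(x)\Big)-\hat\theta .
\end{equation}
Suppose that $\langle M\xi,\xi\rangle-\langle N\xi',\xi'\rangle\leqslant3\alpha|\xi-\xi'|^2$ for all $\xi,\xi'$. Then
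\[
E(x)ME(x)\leqslant E(y)NE(y)+C\alpha|x-y|^2I .
\]
Since $\Theta$ is monotone and Lipschitz,
\[
G(x,\alpha(x-y),M)-G(y,\alpha(x-y),N)\leqslant C\big(\alpha|x-y|^2+|x-y|\big).
\]
This is the structure condition (3.14) of \cite{CIL}. Let $u$ be a subsolution and $v$ a supersolution, with $u\leqslant v$ at $t=0$. If $u-v-\eps/(T-t)$ had a positive maximum at $(x_0,t_0)$, we could localize it in a chart by subtracting $|x-x_0|^4$. This is harmless, because $G$ is Lipschitz in $(p,M)$. The proof of \cite[Theorem 8.2]{CIL} then gives a contradiction, so the comparison principle holds.

For smooth $u_0$, Perron's method with the barriers $u_0\pm n\pi t$ gives a solution. Continuous data are obtained by uniform approximation. The other statements follow by comparison, since constants are solutions and may be added to solutions.
\end{proof}

\subsection{Two known theorems}
Let $Q_r=B_r\times(-r^2,0]$. The first theorem is a special case of \cite[Theorem 1.1]{YW}.

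\begin{thm}[Y. Wang]\label{small}
Let $G(y,p,M)$ be smooth and nondecreasing in $M$, with $G(y,0,0)=0$. Suppose that $G$ is uniformly elliptic and bounded in $C^2$ on $\{|y|\leqslant1,\ |p|\leqslant2,\ \|M\|\leqslant2\}$. There are $\mu,C>0$, depending only on $n$ and these bounds, such that every viscosity solution of $v_\tau=G(y,Dv,D^2v)$ in $Q_1$ with $|v|\leqslant\mu$ has parabolic $C^{2,1/2}$-norm at most $C$ on $Q_{1/2}$.
\end{thm}

\begin{thm}[Tsui-Wang \cite{TW}; see also Yuan \cite{Y}]\label{bern}
Let $v\in C^\infty(\R^n)$ have bounded Hessian, with eigenvalues satisfying $\lambda_i\lambda_j\geqslant-1$. If the graph of $Dv$ is minimal, then $v$ is a quadratic polynomial.
\end{thm}

We also use the Krylov-Safonov and Schauder estimates for linear parabolic equations \cite{Lie}.

\section{Evolution equations along the flow}\label{sec3}

Let $\chi$ be a smooth solution of \eqref{chiflow}. Put $A=D\chi$, $A_k=D_kA$ and $\Delta_\eta=\eta^{pq}D_pD_q$.

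\begin{lem}\label{evolA}
With an error depending only on $g$ and on bounds for $\chi$ and $A$,
\[
(\partial_t-\Delta_\eta)A=-2\eta^{pq}A_pBA_q+O(1+|DA|).
\]
\end{lem}

\begin{proof}
By \eqref{dTheta},
\[
\partial_tA_{ij}=D_iD_j\theta=\eta^{pq}D_iD_jA_{pq}-2\tr(\eta^{-1}A_iBA_j).
\]
Since $\chi$ is closed, the Ricci identities show that $D_kA_{ij}$ is totally symmetric up to terms $Rm*\chi$. They also give $D_iD_jA_{pq}-D_pD_qA_{ij}=Rm*A+DRm*\chi$. Hence the first term is $\Delta_\eta A_{ij}+O(1)$, and the second is $-2\eta^{pq}(A_pBA_q)_{ij}+O(1+|DA|)$.
\end{proof}

For a smooth function $\Phi$ on an open subset of $S^2T^*X$, define
\[
\mathcal H\Phi(Z)=\Phi''[Z,Z]+2\Phi'[ZBZ],
\]
where the derivatives are taken along the fibre. This is the Hessian of $\Phi$ for the invariant metric of the Lagrangian Grassmannian.

\begin{lem}\label{evolPhi}
Suppose that $\mathcal H\Phi$ is positive definite on a compact set $K$. At points where $A\in K$, we have $(\partial_t-\Delta_\eta)\Phi(A)\leqslant C$, where $C$ depends only on $g$, $\Phi$, $K$ and a bound for $\chi$.
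\end{lem}

\begin{proof}
In a frame which diagonalizes $A$, Lemma \ref{evolA} and the chain rule give
\[
(\partial_t-\Delta_\eta)\Phi(A)=-\sum_p\eta^{pp}\,\mathcal H\Phi(A_p)+O(1+|DA|)\leqslant-c|DA|^2+C. \qedhere
\]
\end{proof}

\begin{lem}\label{convex}
The following functions have $\mathcal H\Phi>0$ and compact sublevel sets.
\begin{itemize}
\item[(a)] On $\{\|A-\hat A\|<1\}$, the function $\Phi=\tr N_++\tr N_-$, where $N_\pm=\big(I\mp(A-\hat A)\big)^{-1}$.
\item[(b)] On $\{1+\lambda_i\lambda_j>0\text{ for all }i,j\}$, for any $\beta>0$ and with $\vartheta_i=\arctan\lambda_i$, the function
\[
\Phi=\varphi(\vartheta)=\sum_i\sec\vartheta_i+\beta\sum_{i<j}\sec(\vartheta_i-\vartheta_j).
\]
\end{itemize}
\end{lem}

\begin{proof}
Compactness of the sublevel sets is clear.

(a) The derivative of $N_\pm$ in the direction $Z$ is $\pm N_\pm ZN_\pm$. Therefore
\[
\mathcal H(\tr N_\pm)(Z)=2\tr\big(N_\pm Z(N_\pm\pm B)ZN_\pm\big).
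\]
This is positive for $Z\neq0$, since $N_\pm>\frac12I$ and $\|B\|\leqslant\frac12$.

(b) The function $\Phi$ is a symmetric analytic function $\psi(\lambda)$ of the eigenvalues, so it is smooth in $A$. At a diagonal matrix with distinct eigenvalues,
\[
\Phi''[Z,Z]=\sum_{i,j}\psi_{ij}Z_{ii}Z_{jj}+\sum_{i\neq j}\frac{\psi_i-\psi_j}{\lambda_i-\lambda_j}Z_{ij}^2,\qquad
\Phi'[ZBZ]=\sum_{i,j}\frac{\psi_i\lambda_j}{1+\lambda_j^2}Z_{ij}^2 .
\]
Substituting $\psi_i=\varphi_i\cos^2\vartheta_i$ and $Y_{ij}=Z_{ij}\cos\vartheta_i\cos\vartheta_j$, we obtain
\[
\mathcal H\Phi(Z)=\sum_{i,j}\varphi_{ij}Y_{ii}Y_{jj}+\sum_{i\neq j}(\varphi_i-\varphi_j)\cot(\vartheta_i-\vartheta_j)Y_{ij}^2 .
\]
The function $\varphi$ is symmetric, and $D^2\varphi\geqslant I$ on the convex set $\{|\vartheta_i|<\frac\pi2,\ |\vartheta_i-\vartheta_j|<\frac\pi2\}$. Hence $(\varphi_i-\varphi_j)/(\vartheta_i-\vartheta_j)\geqslant1$. Since $x\cot x>0$ for $|x|<\frac\pi2$, the form $\mathcal H\Phi$ has a locally uniform positive lower bound. By continuity, the bound also holds at matrices with repeated eigenvalues.
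\end{proof}

\section{A uniform existence time}\label{sec4}

We treat the two cases of Theorem \ref{thmB} together. Define a compact set $\K\subset S^2T^*X$, and perturbed initial data $\chi_0^s$ for $0<s<1$, by
\begin{align*}
&\text{(a)}\quad \K=\{\|A-\hat A\|\leqslant1\}, && \chi_0^s=\hat\chi+s\,du_0;\\
&\text{(b)}\quad \K=\{\|A\|\leqslant n(1+\Lambda)+2,\ \ 1+\lambda_i\lambda_j\geqslant0\text{ for all }i,j\}, && \chi_0^s=s\chi_0 .
\end{align*}
All forms in this section can be written as $s\hat\chi+du$ with $0<s\leqslant1$. Since $du$ vanishes somewhere, a bound for $A=D\chi$ gives a bound for $\chi$.

\subsection{Third-order estimate}
The reduction to the elliptic case in the next lemma is due to Nguyen-Yuan \cite{NY}, and the rotation goes back to Yuan \cite{Y}.

\begin{lem}\label{liouville}
Let $v$ be a smooth solution of $v_\tau=\Theta(D^2v)$ on $\R^n\times(-\infty,0]$. If $D^2v$ takes values in one fibre of $\K$, then $D^3v=0$.
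\end{lem}

\begin{proof}
The function $v_\tau$ is a bounded solution of the uniformly parabolic equation $w_\tau=\eta^{ij}w_{ij}$. By the Krylov-Safonov estimate at large scales, it is constant. Hence the graph of $Dv(\cdot,\tau)$ is minimal. In case (b), Theorem \ref{bern} applies directly.

In case (a), let $\hat A=\diag(a_j)$ and define $\alpha_j,\beta_j$ by $\beta_j\pm\alpha_j=\arctan(a_j\pm1)$. Then $0<\alpha_j\leqslant\frac\pi4$. Put $\mathsf C=\diag(\cos\beta_j)$ and $\mathsf S=\diag(\sin\beta_j)$. We have
\[
\cos\beta_j+(a_j\pm1)\sin\beta_j=\frac{\cos\alpha_j}{\cos(\beta_j\pm\alpha_j)}>0,
\]
so $\|(\mathsf C+\mathsf S\hat A)^{-1}\mathsf S\|<1$. Thus $\mathsf C+\mathsf SA$ is invertible whenever $\hat A-I\leqslant A\leqslant\hat A+I$.

The unitary map $(x,y)\mapsto(\mathsf Cx+\mathsf Sy,\ \mathsf Cy-\mathsf Sx)$ sends the graph of $A$ to the graph of $\bar A=(\mathsf CA-\mathsf S)(\mathsf C+\mathsf SA)^{-1}$. The derivative of $\bar A$ in the direction $Z$ is $(\mathsf C+A\mathsf S)^{-1}Z(\mathsf C+\mathsf SA)^{-1}$, so $\bar A$ is monotone in $A$. At $A=\hat A\pm I$ it equals $\pm\diag(\tan\alpha_j)$. Hence $\|\bar A\|\leqslant1$.

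By Hadamard's theorem, $x\mapsto\mathsf Cx+\mathsf SDv$ is a diffeomorphism of $\R^n$. So the rotated submanifold is an entire minimal Lagrangian graph, and Theorem \ref{bern} shows that it is a plane.
\end{proof}

We use the following rescaling at a point $(x_0,t_0)$ and a scale $r$. Let $h$ be a local potential with $dh=\chi_t$ and $\partial_th=\theta(\chi_t)$. In normal coordinates at $x_0$, let $\ell$ be the first-order Taylor polynomial of $h(\cdot,t_0)$, and put
\begin{equation}\label{rescale}
v(y,\tau)=r^{-2}\big(h(ry,t_0+r^2\tau)-\ell(ry)\big).
\end{equation}
Assume that $A$ is bounded. The Christoffel symbols vanish at $x_0$. So, as $r\to0$, the equation for $v$ converges smoothly on bounded sets to $v_\tau=\Theta(D^2v)$, and $D^2v-A$ and $D^3v-rDA$ tend to zero.

If $r|DA|$ is also bounded on a cylinder, then $D^2v$ and $v_\tau$ are Lipschitz in $y$. By interpolation, $D^2v$ is H\"older continuous in $\tau$. The Schauder estimates for the differentiated equation then give interior bounds of all orders.

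\begin{lem}\label{third}
There are $\eps_1,C_*>0$ with the following property. If a smooth solution on $X\times[0,T)$, $T\leqslant1$, satisfies $\dist(A,\K)\leqslant\eps_1$ in each fibre, then $|DA|^2\leqslant C_*/t$, and the solution extends smoothly past $T$.
\end{lem}

\begin{proof}
If the estimate fails, there are solutions with $\dist(A,\K)\leqslant1/j$ and points $(x_j,t_j)$ at which $t|DA|^2$ is larger than $j$ and attains its maximum over $X\times[0,t_j]$. Rescale at these points with $r_j=|DA|^{-1}(x_j,t_j)$. Then $r_j\to0$, $t_j/r_j^2\to\infty$, and $r_j|DA|\leqslant\sqrt2$ for $t\in[t_j/2,t_j]$. A subsequence converges smoothly to a solution as in Lemma \ref{liouville} with $|D^3v|(0,0)=1$. This is a contradiction. The estimate gives bounds of all orders near $t=T$, and hence the extension.
\end{proof}

\subsection{The existence time}
\begin{lem}\label{strict}
For each $s\in(0,1)$ there is $t_s\in(0,1)$ such that, for all $u_0$ satisfying \textup{(a)} or \textup{(b)} respectively, the solution $\chi^s$ starting from $\chi_0^s$ exists on $[0,t_s]$ and satisfies $D\chi^s\in\K$.
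\end{lem}

\begin{proof}
Take $\Phi$ from Lemma \ref{convex}. In case (a), $\Phi(D\chi_0^s)\leqslant M:=2n/(1-s)$. In case (b), the eigenvalues of $D\chi^s_0$ satisfy $1+\lambda_i\lambda_j\geqslant1-s^2$. We can therefore choose $\beta=\beta(s)$ so small that $\Phi(D\chi_0^s)\leqslant M:=n(1+\Lambda)+1$.

In both cases $\{\Phi\leqslant M+1\}$ is a compact subset of $\K$. By Lemma \ref{evolPhi} and the maximum principle, $\Phi\leqslant M+C(s)t$ as long as $\Phi\leqslant M+1$. Lemma \ref{third} now gives the result with $t_s=1/(2C(s)+2)$.
\end{proof}

\begin{pro}\label{uniform}
There is $t_*=t_*(X,g,\hat\chi,\Lambda)>0$ such that \eqref{flow} has a smooth solution on $[0,t_*]$ for every smooth $u_0$ satisfying \textup{(a)} or \textup{(b)}.
\end{pro}

\begin{proof}
Suppose that there are solutions $\chi^j$ whose maximal existence times tend to zero. By Lemma \ref{third}, there is a first time $t_j>0$ at which $\dist(D\chi^j,\K)=\eps_1$ at some point $x_j$, and $t_j\to0$. We may assume that $x_j\to x_\infty$.

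Apply \eqref{rescale} at $(x_j,0)$ with $r_j=\sqrt{t_j}$. The rescaled functions have bounded Hessians and bounded time derivatives, and Lemma \ref{third} controls their third derivatives for $\tau>0$. A subsequence converges to a continuous function $v$ on $\R^n\times[0,1]$, smoothly for $\tau>0$. It solves $v_\tau=\Theta(D^2v)$, and
\begin{equation}\label{exit}
\dist\big(D^2v(0,1),\K_{x_\infty}\big)=\eps_1 .
\end{equation}

Fix $s$. For large $j$ we have $t_j<t_s$, so we can rescale the solutions $\chi^{j,s}$ of Lemma \ref{strict} in the same way. A further subsequence gives a limit $v^s$ with $D^2v^s\in\K_{x_\infty}$. By Lemma \ref{third}, the third derivatives of $v^s(\cdot,1)$ and $v(\cdot,1)$ are bounded independently of $s$.

Since $\|D\chi_0^{j,s}-D\chi_0^j\|\leqslant C(1-s)$, the difference $w=v^s-v$ satisfies $|w(y,0)|\leqslant C(1-s)|y|^2$. It has at most quadratic growth, and it solves a linear equation $w_\tau=a^{ij}w_{ij}$ with $0<(a^{ij})\leqslant I$. The maximum principle gives
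\[
|w(y,\tau)|\leqslant C(1-s)(|y|^2+2n\tau).
\]
By interpolation, $D^2v^s(0,1)\to D^2v(0,1)$ as $s\to1$. Since $\K_{x_\infty}$ is closed, this contradicts \eqref{exit}.
\end{proof}

\section{Exponential convergence}\label{sec5}

\subsection{Small oscillation}
\begin{lem}\label{smallosc}
There are $\mu,\gamma>0$ and $r_0\in(0,\frac12)$ with the following properties. Let $u$ be the viscosity solution with $u_0\in C^0(X)$.
\begin{itemize}
\item[(1)] If $0<r\leqslant r_0$ and $\osc u_0\leqslant\mu r^2$, then $u$ is smooth for $t>r^2$.
\item[(2)] If $\osc u_0\leqslant\mu r_0^2$, there is a constant $c$ such that $\|u(\cdot,t)-c\|_{C^k}\leqslant C_ke^{-\gamma t}$ for $t\geqslant1$.
\end{itemize}
All constants except $c$ are independent of $u_0$.
\end{lem}

\begin{proof}
Let $r_0$ be smaller than the injectivity radius, and let $t_0\geqslant r^2$. In normal coordinates at any point, put
\[
v(y,\tau)=r^{-2}\big(u(ry,t_0+r^2\tau)-\min u_0\big).
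\]
By Lemma \ref{visc}, $0\leqslant v\leqslant\mu$ on $Q_1$. With $G$ as in \eqref{chart}, we have $v_\tau=G(ry,rDv,D^2v)$. Since $\Sigma_{\hat\chi}$ is special Lagrangian, $G(x,0,0)=0$. The other hypotheses of Theorem \ref{small} hold uniformly in $r$ and in the base point. That theorem fixes $\mu$, and together with the Schauder estimates it proves (1).

For $r=r_0$, the same argument bounds all derivatives of $u$ of positive order uniformly on $\{t\geqslant r_0^2\}$. On this set,
\[
u_t=a^{ij}D_iD_ju,\qquad (a^{ij})=\int_0^1\big(I+(\hat A+sD^2u)^2\big)^{-1}ds,
\]
and this equation is uniformly parabolic with uniformly smooth coefficients. We finish as in \cite{JL}. The Harnack inequality, applied to $\max_Xu(\cdot,t)-u$ and to $u-\min_Xu(\cdot,t)$, gives $\osc u(\cdot,t+1)\leqslant\kappa\osc u(\cdot,t)$ for a fixed $\kappa<1$. Since $\max u$ is nonincreasing and $\min u$ is nondecreasing, $u$ converges exponentially to a constant. The Schauder estimates give (2).
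\end{proof}

\subsection{Arbitrary oscillation}
\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\omega=\osc u_0$ and $\omega_0=\mu r_0^2$. If $0<\omega\leqslant\omega_0$, apply Lemma \ref{smallosc} with $r^2=\omega/\mu$. The case $\omega=0$ is trivial.

Now let $\omega>\omega_0$. By Lemma \ref{smallosc} there is a fixed time $t_1$ such that $\osc P_{t_1}w_0\leqslant\omega_0/2$ whenever $\osc w_0\leqslant\omega_0$. Take $w_0=(\omega_0/\omega)u_0$. By \eqref{contr},
\[
\osc P_{t_1}u_0\leqslant\osc(u_0-w_0)+\osc P_{t_1}w_0\leqslant(\omega-\omega_0)+\frac{\omega_0}2=\omega-\frac{\omega_0}2 .
\]
Repeating this step, we reach oscillation at most $\omega_0$ by the time $2t_1\omega/\omega_0$. From then on Lemma \ref{smallosc} applies. Since $r_0^2\leqslant\omega/\mu$, the theorem holds with $C_0=2t_1/\omega_0+1/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $\delta$ with $C_0\delta<t_*$. The viscosity solution is smooth on $[0,t_*]$ by Proposition \ref{uniform}, and for $t>C_0\delta$ by Theorem \ref{thmA}. So it is smooth for all time, and it converges by Theorem \ref{thmA}.
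\end{proof}

\section{Finite-time singularities}\label{sec6}

\subsection{Profile curves and barriers}
Let $m=n-1$ and $g=dr^2+f(r)^2g_0$. A curve $\gamma=(r,p)$ in the Euclidean plane determines the Lagrangian consisting of the covectors $p\,dr$ over the level sets of $r$. Its tangent space is spanned by $\gamma'$ and by $m$ orthogonal vectors with horizontal part $f$ and vertical part $pf'$. Hence
\begin{equation}\label{angle}
\theta=\arg\gamma'+m\arg(f+ipf').
\end{equation}
Let $s$ denote arclength, $N=J\gamma_s$ the unit normal and $\kappa$ the curvature. The flow \eqref{gmcf} becomes
\begin{equation}\label{curve}
\partial_t\gamma=\theta_sN=\big(\kappa+\langle V,N\rangle\big)N,\qquad V=mJ\nabla\arg(f+ipf').
\end{equation}
For a function $\Psi(z,t)$ on the plane and a unit vector $e\perp\nabla\Psi$, put
\[
\mathcal L\Psi=\Psi_t+\langle\nabla\Psi,V\rangle-D^2\Psi(e,e).
\]

\begin{lem}\label{barrier}
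Let $\gamma_t$ be a compact solution of \eqref{curve}. Suppose that $\Psi<0$ on $\gamma_0$, and at the endpoints of $\gamma_t$ if there are any. If $\mathcal L\Psi<0$ wherever $\gamma_t$ meets $\{\Psi=0\}$, then $\Psi<0$ on $\gamma_t$ for all $t$.
\end{lem}

\begin{proof}
At a first zero of $\Psi\circ\gamma$, the gradient $\nabla\Psi$ is normal to the curve. Taking $e=\gamma_s$, we get $0\leqslant(\partial_t-\partial_s^2)(\Psi\circ\gamma)=\mathcal L\Psi<0$, which is impossible.
\end{proof}

For large $m$, the transport by $V$ dominates the curvature term.

\begin{lem}\label{disc}
Let $c(\tau)$, $0\leqslant\tau\leqslant\tau_*$, be an integral curve of a vector field $V_1$ which is smooth on the closed $\varrho_0$-neighbourhood $U$ of $c$. There is $m_0=m_0(V_1,c,\varrho_0)$ with the following property. Suppose that $m\geqslant m_0$, that $|V-mV_1|\leqslant1$ on $U$, that $\dist(c(0),\gamma_0)>\varrho_0$, and that no endpoint of $\gamma_t$ lies in $U$. Then $c(mt)\notin\gamma_t$ for $mt\leqslant\tau_*$.
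\end{lem}

\begin{proof}
Let $K=\max_U|DV_1|$, $\varrho=\varrho_0e^{-(K+1)mt}$ and $\Psi=\varrho^2-|z-c(mt)|^2$. On $\{\Psi=0\}$ we have $\mathcal L\Psi\leqslant-2m\varrho^2+2\varrho+2$. This is negative for large $m$, since $\varrho\geqslant\varrho_0e^{-(K+1)\tau_*}$.
\end{proof}

\subsection{Singularities on the sphere}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $r$ be the distance from the north pole. We take
\[
u_0=\rho^2\int_0^{r/\rho}\phi ,
\]
where $\rho$ is small. The smooth function $\phi$ on $[0,\infty)$ is chosen in Step 4. It is independent of $\rho$, has compact support, equals $\Lambda r$ near $0$, and satisfies $|\phi'|\leqslant\Lambda$ and $\phi\leqslant\Lambda$. The eigenvalues of $D^2u_0$ are $\phi'(r/\rho)$ and $\rho\phi(r/\rho)\cot r$. Hence $\|D^2u_0\|\leqslant\Lambda$ and $\|u_0\|_{C^1}=O(\rho)$. We will find $T$, independent of $\rho$, such that no smooth flow of immersions exists on $[0,\rho^2T]$. Suppose that one does.

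\smallskip
\emph{Step 1. The profile curve.} By uniqueness, the immersions are $O(n)$-equivariant. A meridian is fixed by $O(n-1)$, so its image lies in the cotangent bundle of a great circle. It lifts to a curve $\gamma_t$ from $(0,0)$ to $(\pi,0)$, which solves \eqref{curve} with $f=\sin r$ and
\[
V=-\frac{m(\sin r\cos r,\ p)}{\sin^2r+p^2\cos^2r}.
\]
No interior point of $\gamma_t$ lies at $(0,0)$ or $(\pi,0)$, because an orbit would collapse there and the map would not be an immersion. We apply Lemma \ref{barrier} to the functions $-r-\eps'$, $r-\pi-\eps'$ and $p-\rho\Lambda-\eps'$, with $\eps'>0$ small. It shows that $0\leqslant r\leqslant\pi$ and $p\leqslant\rho\Lambda$ on $\gamma_t$.

From now on we divide $z=(r,p)$ by $\rho$ and $t$ by $\rho^2$. Then $\gamma_0$ is the graph of $\phi$, the curves lie in $\{r\geqslant0,\ p\leqslant\Lambda\}$, and on bounded sets
\begin{equation}\label{Vlimit}
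V=-m\frac z{|z|^2}+O(\rho^2|z|).
\end{equation}
We use the orthonormal coordinates
\[
\xi=\frac{\Lambda r+p}{\sqrt{1+\Lambda^2}},\qquad \zeta=\frac{\Lambda p-r}{\sqrt{1+\Lambda^2}}.
\]
Let $\triangle$ be the open triangle with vertices $(0,0)$, $(1,\Lambda)$ and $(2,0)$ in the coordinates $(r,p)$. Its right side lies on the line $\xi=d$, where $d=2\Lambda/\sqrt{1+\Lambda^2}<2$. Since $\Lambda>1$, its top vertex satisfies $\zeta>0$ and $|z|>d$.

\smallskip
\emph{Step 2. A barrier which reaches the origin.} Given $R_0>d^2$ and $R_*,k>0$, define
\[
R'=-2kq^2,\qquad q=\min\{1,(R/R_*)^{1/3}\},\qquad R(0)=R_0 .
\]
The function $R$ vanishes at a finite time $T$. We have $T=(R_0+2R_*)/2k$ if $R_0\geqslant R_*$, and $T=3R_*^{2/3}R_0^{1/3}/2k$ otherwise. Put
\[
\nu=\frac{4k}{R_*},\qquad a(t)=\frac54e^{2\nu t}-1 .
\]
Then $a(T)$ depends only on $R_0/R_*$, and it tends to $\frac14$ as $R_0/R_*\to0$. We assume that
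\begin{equation}\label{cond}
k+a(T)<m .
\end{equation}
Fix a nondecreasing function $S$, smooth away from $0$, with $S(x)=0$ for $x\leqslant0$, $S(x)=x^2$ on $[0,1]$ and $S(x)=2$ for $x\geqslant2$. For $L^2>R_0$, let
\[
\Psi=L^2S(\xi/L)-a(t)\zeta^2-R(t).
\]
We claim that, if $L$ is large and then $\rho$ is small, $\mathcal L\Psi<0$ on $\{\Psi=0,\ r\geqslant0,\ p\leqslant\Lambda\}$ for $t<T$. On this set $\xi>0$ and $|\zeta|\leqslant3L$. In particular the set is bounded, and \eqref{Vlimit} applies.

Where $\xi\geqslant L$, we have $a\zeta^2\geqslant L^2-R_0$. Hence $\Psi_t\leqslant-2\nu(L^2-R_0)+2k$. The other terms of $\mathcal L\Psi$ are bounded independently of $L$ once $\rho$ is small, because $|D^2\Psi|\leqslant C$, $|\nabla\Psi|\leqslant CL$ and $|z|\geqslant L$. We fix $L$ so large that $\mathcal L\Psi<0$ here.

Where $\xi\leqslant L$, we have $\xi^2=R+a\zeta^2$. Put $y=(1+a)\zeta^2$ and $w=R/(R+y)\in(0,1]$, so that $|z|^2=R+y$. The vector $e$ is parallel to $(a\zeta,\xi)$, and a direct computation gives
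\[
\mathcal L\Psi=-2\nu y+2kq^2-2\Big(mw-\frac{aw}{w+a(1-w)}\Big)+O\big(\rho^2(R+y)\big).
\]
By $m\geqslant1$ and the Cauchy-Schwarz inequality,
\[
\big(m(1-w)+aw\big)\big(w+a(1-w)\big)\geqslant a .
\]
So the expression in parentheses in $\mathcal L\Psi$ is at least $(m-a)w^2$. Next, $y=R(1/w-1)$ and $R/R_*\geqslant q^3$. The arithmetic-geometric mean inequality gives
\[
\nu y+2kw^2\geqslant2k\Big(\frac{2q^3}w+w^2-2q^3\Big)\geqslant2k(3q^2-2q^3)\geqslant2kq^2 .
\]
Therefore
\[
\mathcal L\Psi\leqslant-\nu y-2(m-a-k)w^2+C\rho^2(R+y).
\]
If $y\geqslant R$, the first term dominates the error for small $\rho$. If $y\leqslant R$, then $w\geqslant\frac12$, and the second term dominates it by \eqref{cond}. This proves the claim.

\smallskip
\emph{Step 3. A point which the curve avoids.} We now choose the parameters and a path $z(t)$, $0\leqslant t\leqslant T$, in $\{p>0,\ \zeta>0\}$ with $z(0)\in\triangle$. They will have the following property for small $\rho$: if $\gamma_0$ avoids a certain compact subset $Z$ of $\triangle$, then $z(t)\notin\gamma_t$ for all $t\leqslant T$.

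In case (i), take $R_0=5$, $k=\frac14$, and $R_*$ so large that $a(T)\leqslant\frac12$. Then \eqref{cond} holds, and $T$ is independent of $\Lambda$. On the strip $|r-1|\leqslant\frac14$, consider the following variant of the Angenent oval:
\[
\Psi_1=\cos\big(2\pi(r-1)\big)-b(t)\cosh\big(2\pi(p-\tfrac\Lambda2)\big),\qquad b(t)=\tfrac12e^{8\pi^2(t-T)} .
\]
This function is negative on the edges of the strip. The set $\{\Psi_1\geqslant0\}$ contains $z(t):=(1,\frac\Lambda2)$, and its diameter is bounded independently of $\Lambda$. For large $\Lambda$, the set $Z=\{\Psi_1(\cdot,0)\geqslant0\}$ therefore lies in $\triangle$, and $\zeta(z(t))>0$. On $\{\Psi_1=0\}$ we have $|\nabla\Psi_1|\leqslant4\pi$ and
\[
\mathcal L\Psi_1\leqslant-4\pi^2b(0)+4\pi|V| .
\]
This is negative for large $\Lambda$ and small $\rho$, by \eqref{Vlimit}. So Lemma \ref{barrier} applies.

In case (ii), choose $z_0\in\triangle$ with $\zeta(z_0)>0$ and $|z_0|>d$. Choose $R_0>d^2$, $R_*\in(0,R_0)$ and $\tau_*$ with
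\[
R_0+2R_*<2\tau_*<|z_0|^2 .
\]
This fixes $a(T)$ independently of $m$ and $k$. Put $k=m-a(T)-1$. For large $m$ we have $k>0$, condition \eqref{cond} holds, and $mT\leqslant\tau_*$. The curve $c(\tau)=z_0\sqrt{1-2\tau/|z_0|^2}$, $0\leqslant\tau\leqslant\tau_*$, is an integral curve of $V_1=-z/|z|^2$ and stays away from the origin. Let $Z\subset\triangle$ be a small closed disc about $z_0$, and let $z(t)=c(mt)$. Lemma \ref{disc} applies for large $m$ and then small $\rho$.

\smallskip
\emph{Step 4. The contradiction.} Let $L$ be as in Step 2, and put $L_1=4L\sqrt{1+\Lambda^2}$. Consider the polygonal graph through
\[
(0,0),\qquad(1,\Lambda),\qquad\big(L_1,\Lambda(2-L_1)\big),\qquad(2L_1-2,0),
\]
continued by the $r$-axis. Its first two sides lie in $\{\xi\leqslant d\}$, and the rest lies in $\{\zeta\leqslant-4L\}$. So it has positive distance from $Z$, and from
\[
\{\Psi(\cdot,0)\geqslant0\}\subset\{\xi\geqslant\sqrt{R_0},\ |\zeta|\leqslant3L\}.
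\]
We obtain $\phi$ by rounding its corners slightly, and then take $\rho$ small.

For $t<T$, the function $\Psi$ is negative at both endpoints of $\gamma_t$. By Lemma \ref{barrier} and Step 2, $\Psi\leqslant0$ on $\gamma_T$. Since $R(T)=0$, any point of $\gamma_T$ with $\zeta=0$ has $\xi\leqslant0$. As $r\geqslant0$, such a point is the origin, and by Step 1 it is the initial endpoint. The other endpoint has $\zeta<0$. Hence $\gamma_T\subset\{\zeta\leqslant0\}$.

Close up $\gamma_t$ by the segment of the $r$-axis between its endpoints. By Step 3, this loop never meets $z(t)$. Its winding number about $z(t)$ is $-1$ at $t=0$, and so it is $-1$ at $t=T$. But at $t=T$ the loop lies in $\{\zeta\leqslant0\}$, while $\zeta(z(T))>0$. This contradiction proves the theorem.
\end{proof}

\subsection{Loss of graphicality on an arbitrary manifold}
\begin{proof}[Proof of Theorem \ref{thmD}]
Fix $\eps>0$. Let $\gamma^0$ be the curve obtained by rounding the corners of the polygon through $(0,0)$, $(1,-\frac\eps2)$, $(1,-\frac\eps4)$ and $(\frac32,0)$, continued by the $r$-axis. We keep a vertical segment around the point $(1,p_0)$, where $p_0=-\frac{3\eps}8$. For small $\beta>0$, the image of $\gamma^0$ under $(r,p)\mapsto(r+\beta p,p)$ is the graph of a smooth function $\phi_\beta$, with
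\[
\phi_\beta'\geqslant-\tfrac{2\eps}3,\qquad -\tfrac{2\eps}3\leqslant\phi_\beta/r\leqslant0 .
\]
Let $U_\beta'=\phi_\beta$, with $U_\beta=0$ for $r\geqslant2$.

In normal coordinates at a point $x_0$, write $\hat\chi=d(\ell+h)$, where $\ell$ is linear and $h=O(|x|^2)$. Let $\psi$ be a cutoff function which equals $1$ on $B_3$ and is supported in $B_4$. Put
\[
u_0=\rho^2U_\beta(|x|/\rho)-\psi(x/\rho)h(x).
\]
For fixed $\beta$ we have $\|D^2u_0\|\leqslant\Lambda(\beta)$, $\osc u_0\leqslant C\rho^2$ and $|du_0|\leqslant C\rho$. If $\hat\chi=0$, the eigenvalues of $D^2u_0$ are $\phi_\beta'$ and $(1+O(\rho^2))\phi_\beta/r$. So in that case $D^2u_0\geqslant-\eps g$ for small $\rho$.

Rescale lengths in $T^*X$ by $\rho^{-1}$ and time by $\rho^{-2}$. The second fundamental form of $\Sigma_{\chi_0}$ and all its derivatives are then bounded uniformly in $\rho$ and $\beta$, and so is the nearby ambient geometry. Written as a normal graph over the initial immersion, \eqref{gmcf} is a strictly parabolic quasilinear system with uniformly controlled coefficients. By the standard short-time theory, the immersions $F_t$ exist on a fixed time interval, with uniform bounds on all derivatives. Let $j$ be the signed Jacobian of the projection to $X$ with respect to the induced volume. Then $|\partial_tj|+|\partial_t^2j|\leqslant C$.

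As $\rho,\beta\to0$, the part of $\Sigma_{\chi_0}$ over $B_{3\rho}$ converges smoothly to the Lagrangian in $\mathbb C^n$ with profile $\gamma^0$. For the Euclidean flow, $j=r_s(r/|z|)^m$. On the vertical segment, \eqref{angle} with $f=r$ gives $\theta=\frac\pi2+m\arctan p$. Since $\partial_t\gamma_s=\theta_{ss}N$ and $N=(-1,0)$, at the point $(1,p_0)$ we find
\[
r_s=0,\qquad \partial_tr_s=-\theta_{ss}=\frac{2mp_0}{(1+p_0^2)^2}<0 .
\]
Thus, for small $\rho$ and $\beta$, there is a point of $\Sigma_{\chi_0}$ along whose trajectory
\[
j(t)\leqslant C\beta-c_1t+Ct^2 ,
\]
where $c_1>0$ is fixed. Choose $t_1$ small and then $\beta$ small. Then $j(t_1)<0$ for all small $\rho$.

A smooth solution of \eqref{flow} on $[0,\rho^2t_1]$ would, by uniqueness, be a reparametrization of $F_t$, and it would have $j>0$. Hence $T\leqslant\rho^2t_1$. On the other hand, $j\geqslant c(\beta)>0$ everywhere at $t=0$, and $|\partial_tj|\leqslant C$. So the flow remains graphical for a fixed rescaled time, which gives $T\geqslant c\rho^2\geqslant c'\osc u_0$.
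\end{proof}

\subsection{The remaining hypotheses}
\begin{pro}\label{tori}
\textup{(1)} For every $\eps>0$ there are a Riemannian torus and a function $u_0$ with $\|D^2u_0\|\leqslant\eps$ such that \eqref{flow}, with $\hat\chi=0$, has no global smooth solution.

\textup{(2)} There are a metric on $T^5$ and a class in $H^1(T^5,\R)$ containing no smooth form whose graph is special Lagrangian.
\end{pro}

\begin{proof}
(1) Take $g=dr^2+e^{-2\cos r}|dy|^2$ on $(\R/2\pi\mathbb Z)\times T^m$, and $u_0=-\eps\cos r$. The eigenvalues of $D^2u_0$ are $\eps\cos r$ and $\eps\sin^2r$. A smooth solution depends only on $r$ and $t$. Its profile solves \eqref{curve} with $V=mV_1$, where
\[
V_1=\frac{(-\sin r,\ p\cos r)}{1+p^2\sin^2r}.
\]
Along an orbit of $V_1$ in $\{0<r<\pi\}$, the quantity $\sigma=p\sin r$ is constant, and $\log\tan\frac r2$ decreases at the rate $(1+\sigma^2)^{-1}$.

The point $z_1=(\frac\pi2,\frac9{10}\eps)$ lies below the initial graph, and $z_2=(\frac{5\pi}6,\eps)$ lies above it. Since $\sigma(z_2)<\sigma(z_1)$, their orbits have the same $r$-coordinate at some time $\tau_*$, and at that time the orbit of $z_1$ is the higher one. By Lemma \ref{disc}, for large $m$ the evolving graph meets neither moving point up to time $\tau_*/m$. So the higher point is below the graph and the lower point is above it, which is impossible.

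(2) Let $M$ be large. Choose smooth odd functions $a,b$ on $\R/20\mathbb Z$ with $a\geqslant b\geqslant0$ on $[0,10]$, $a=b$ on $[0,6]$ and $a=M$ on $[6,8]$. On $[6,8]$ let $b$ be decreasing, with $b(7)=\sqrt M$ and $b(8)=\frac1{10}$. Put
\[
g=dr^2+f^2(dy_1^2+dy_2^2)+h^2(dy_3^2+dy_4^2),\qquad f'/f=a,\quad h'/h=-b .
\]
Suppose that $\hat\chi\in[dr]$ has a special Lagrangian graph. By Theorem \ref{thmA} it is the only such form in its class. So it is invariant under translations in $y$ and under $\chi\mapsto-\iota^*\chi$, where $\iota$ is the reflection $r\mapsto-r$. The latter map changes the sign of $\theta$. Hence $\hat\theta=0$ and $\hat\chi=\phi(r)\,dr$, where $\phi$ is even, has mean value $1$, and satisfies
\[
-\arctan\phi'=Q:=2\big(\arctan(a\phi)-\arctan(b\phi)\big).
\]
In particular $Q<\frac\pi2$ everywhere. By uniqueness for this ordinary differential equation, $\phi>0$. So $\phi$ is nonincreasing on $[0,10]$ and constant on $[0,6]$, and therefore $1\leqslant\phi(6)\leqslant2$.

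On $[6,7]$ we have $Q\leqslant4/\sqrt M$ as long as $\phi\geqslant\frac12$, so $\phi(7)\geqslant\frac12$. On $[7,8]$ the value $\phi=M^{-3/4}$ would give $Q>\frac\pi2$. Thus $M^{-3/4}<\phi(8)\leqslant2$. But then
\[
Q(8)\geqslant2\big(\arctan M^{1/4}-\arctan\tfrac15\big)>\tfrac\pi2 ,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCH} A. Chau, J. Chen and W. He, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs}, Calc. Var. Partial Differential Equations 44 (2012).

\bibitem{CCY} A. Chau, J. Chen and Y. Yuan, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs II}, Math. Ann. 357 (2013).

\bibitem{CP} J. Chen and C. Pang, \emph{Uniqueness of unbounded solutions of the Lagrangian mean curvature flow equation for graphs}, C. R. Math. Acad. Sci. Paris 347 (2009).

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

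\bibitem{JL} X. Jin and J. Liu, \emph{Stability of the generalized Lagrangian mean curvature flow in cotangent bundle}, arXiv:2406.04591.

\bibitem{LT} P.-H. Lee and C.-J. Tsai, \emph{Dynamical stability of minimal Lagrangians in K\"ahler-Einstein manifolds of non-positive curvature}, arXiv:2406.04602.

\bibitem{LW} T.-K. Lee and M.-T. Wang, \emph{Almost isoclinic Lagrangian mean curvature flow}, arXiv:2611.36660.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{N07} A. Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case}, Invent. Math. 168 (2007).

\bibitem{N13} A. Neves, \emph{Finite time singularities for Lagrangian mean curvature flow}, Ann. of Math. 177 (2013).

\bibitem{NY} T. A. Nguyen and Y. Yuan, \emph{A priori estimates for Lagrangian mean curvature flows}, Int. Math. Res. Not. (2011).

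\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{STW} K. Smoczyk, M.-P. Tsui and M.-T. Wang, \emph{Generalized Lagrangian mean curvature flows: the cotangent bundle case}, J. Reine Angew. Math. 750 (2019).

\bibitem{SW02} K. Smoczyk and M.-T. Wang, \emph{Mean curvature flows of Lagrangian submanifolds with convex potentials}, J. Differential Geom. 62 (2002).

\bibitem{SW11} K. Smoczyk and M.-T. Wang, \emph{Generalized Lagrangian mean curvature flows in symplectic manifolds}, Asian J. Math. 15 (2011).

\bibitem{SS} M. Stolarski and W.-B. Su, \emph{Finite-time singularities of Lagrangian mean curvature flow with quantitatively precise dynamics}, arXiv:2607.03152.

\bibitem{TTW} C.-J. Tsai, M.-P. Tsui and M.-T. Wang, \emph{Mean curvature flows of two-convex Lagrangians}, J. Differential Geom. 128 (2024).

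\bibitem{TW} M.-P. Tsui and M.-T. Wang, \emph{A Bernstein type result for special Lagrangian submanifolds}, Math. Res. Lett. 9 (2002).

\bibitem{MW} M.-T. Wang, \emph{Gauss maps of the mean curvature flow}, Math. Res. Lett. 10 (2003).

\bibitem{YW} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013).

\bibitem{Y} Y. Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. 150 (2002).

\end{thebibliography}

\end{document}
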